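\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=1in]{geometry}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{remark}[thrm]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\G{\mathcal{G}}
\def\M{\mathcal{M}}
\def\cL{\mathcal{L}}
\def\cE{\mathcal{E}}
\def\sS{\mathsf{S}}
\def\sN{\mathsf{N}}
\def\Var{{\rm Var}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\allowdisplaybreaks
\title{\Large\bf Gaussian and Stable Central Limit Theorems for Supercritical Branching Nonsymmetric Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ren, Song and Zhang proved a spatial central limit theorem for supercritical branching nonsymmetric Markov processes whose offspring laws have uniformly bounded second moments. We extend it to the whole domain of attraction of the $\alpha$-stable laws, $1<\alpha\le2$, allowing arbitrary slowly varying factors, non-local branching, complex eigenvalues and Jordan blocks. In the critical regime the slowly varying factor can change the centering as well as the normalization. We also prove two converses for local branching. The classical Gaussian limit of the small regime holds exactly when the expression for its variance is finite. For a spatially independent offspring law, the fundamental martingale has Gaussian fluctuations under some normalization exactly when that law is in the domain of attraction of the normal law.
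\end{abstract}

\medskip
\noindent{\bf AMS Subject Classifications (2020)}: Primary 60F05, 60J80; Secondary 60E07, 60J35

\medskip
\noindent{\bf Keywords and Phrases}: Central limit theorem, stable law, domain of attraction, branching Markov process, supercritical, martingale.

\section{Introduction}

The fluctuation theory of supercritical multi-type branching processes goes back to Kesten and Stigum \cite{KS} and Athreya \cite{Ath}; functional versions are due to Janson \cite{Jan}. If the population grows like $e^{\lambda t}$, a linear functional falls into a large, critical or small regime, according as the relevant eigenvalue has real part greater than, equal to or less than $\lambda/2$. For infinite type spaces, results of this kind were obtained by Asmussen and Hering \cite{AH}, by Adamczak and Mi{\l}o\'s \cite{AM} for Ornstein--Uhlenbeck particles, and by Ren, Song and Zhang \cite{RSZ1} for symmetric motions.

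Our starting point is the paper \cite{RSZ} of Ren, Song and Zhang on nonsymmetric motions. Its main theorem says that the three regimes converge jointly to independent normal variables. There the branching is local, the offspring laws have uniformly bounded second moments, the mean semigroup is Hilbert--Schmidt and satisfies a further integrability condition, and the test functions lie in $L^2\cap L^4$.

Later work enlarged the class of models while keeping at least two moments. Dean and Horton \cite{DH} proved functional limit theorems for non-local branching, under a fourth moment condition and a uniform spectral expansion. Cloez and Zalduendo \cite{CZ} assumed a fourth moment and exponential ergodicity, and obtained a rate of convergence in the small regime. Yang \cite{Y} treated non-local superprocesses. For Crump--Mode--Jagers processes see \cite{IKM,KKM}.

Less is known when the variance is infinite. Heyde \cite{Hey} found stable limits for Galton--Watson processes. The spatial trichotomies that we know of concern Ornstein--Uhlenbeck motion with spatially independent branching. Marks and Mi{\l}o\'s \cite{MM} treated one explicit family of offspring generating functions. Ren, Song, Sun and Zhao \cite{RSSZ1,RSSZ2} treated superprocesses whose L\'evy measure is a small perturbation of a pure power, and proved that the three limits are independent. In these papers the spectrum is real and there are neither Jordan blocks nor slowly varying factors.

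This paper has two purposes. The first is to prove the joint limit theorem for general motions and non-local branching, for every index $\alpha\in(1,2]$ and every slowly varying factor (Theorem \ref{main}). In the setting of \cite{RSZ} this covers all test functions in $L^p$, for any $p\in(\alpha,\infty)$, and makes Assumption 1(c) of that paper unnecessary (Corollary \ref{cor}). The second is to give necessary and sufficient conditions for such limits (Theorems \ref{iff} and \ref{converse}).

We borrow the decomposition into martingale increments over unit time intervals from \cite{MM}, and its use for the joint limit from \cite{RSSZ2}. Lemma \ref{array} is a version of the principle of conditioning \cite{Jak}. The Tauberian part of Theorem \ref{converse} is in the spirit of Bingham and Doney \cite{BD}. We do not treat $\alpha=1$. Nor do we address the functional convergence, non-simple leading eigenvalues, singular initial states or rates of convergence considered in \cite{CZ,DH}.

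Throughout, $C$ is a constant whose value may change, and
$$
\Phi(y):=y^2\wedge|y|,\qquad \chi(y):=e^{iy}-1-iy,\qquad y\in\mathbb R .
$$

\subsection{Spatial process}

Let $\xi=\{\xi_t,\Pi_x\}$ be a Hunt process on a locally compact separable metric space $E$, with cemetery point $\partial$. All functions are Borel and vanish at $\partial$. The following condition, which is Assumption 1(a),(b) of \cite{RSZ}, is used only in Corollary \ref{cor}.
\begin{description}
\item[(HS)] $\xi$ has continuous, strictly positive transition densities $p(t,x,y)$ with respect to a $\sigma$-finite measure $m$ of full support, and $\int p(t,y,x)\,m(dy)\le1$. For each $t>0$ the functions $\int p(t,\cdot,y)^2m(dy)$ and $\int p(t,y,\cdot)^2m(dy)$ are continuous and $m$-integrable.
\end{description}

\subsection{Branching Markov Processes}

Particles move independently according to $\xi$. A particle at $x\in E$ branches at rate $\beta(x)$ and is then replaced by the atoms of a random finite point measure $Z$. We write $\cE_x$ for the expectation over $Z$ and put $\M g(x):=\beta(x)\cE_x\la g,Z\ra$. We assume that $\beta\le K$ and $\M1\le K$ for a constant $K$. In particular, finitely many particles are born in bounded time.

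A particle $u$ of generation $|u|$ is born at time $s_u$ at the point $x_u$ and follows the path $z_u$. It branches at time $t_u\le\infty$ at the point $y_u$, with offspring $Z_u$. Let $\cL_t$ be the set of particles alive in $E$ at time $t$, let $X_t:=\sum_{u\in\cL_t}\delta_{z_u(t)}$, and let $(\mathcal F_t)$ be the natural filtration. We write $\P_x,\E_x,\Var_x$ when $X_0=\delta_x$. The mean semigroup $T_tg(x):=\E_x\la g,X_t\ra$ satisfies $T_t1\le e^{Kt}$; we set $T_tg(x)=0$ if $T_t|g|(x)=\infty$. For $G\ge0$, the compensation formula gives
\begin{equation}\label{mto}
\E_x\sum_{u:\,t_u\le t}G(t_u,y_u,Z_u)=\int_0^tT_s\big[\beta\,\cE_\cdot G(s,\cdot,Z)\big](x)\,ds .
\end{equation}

The branching is \emph{local} if $Z=N\delta_x$, where $N$ has law $\{p_n(x)\}$. In this case we put
$$
V(x):=\beta(x)(\cE_xN-1),\qquad A(x):=\beta(x)\cE_x[N(N-1)]\in[0,\infty].
$$
Then $T_tg(x)=\Pi_x[e^{\int_0^tV(\xi_s)ds}g(\xi_t)]$ and $V^+\le A/2$. We use the convention $0\cdot\infty=0$.

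Under $\P$, the initial state $X_0$ is nonzero and possibly random, with $\E X_0(E)<\infty$. We always assume the following.

\begin{assumption}\label{ass}
\begin{description}
\item[(a)] There are $\lambda>0$, $\phi:E\to(0,\infty)$ and a measure $\mu$ such that $T_t\phi=e^{\lambda t}\phi$, $\mu T_t=e^{\lambda t}\mu$ and $\mu(\phi)=1$.
\item[(b)] $e^{-\lambda t}T_tg\to\mu(g)\phi$ in $L^1(\mu)$ for every $g\in L^1(\mu)$.
\item[(c)] The mean measure of $X_1$ under $\P$ is absolutely continuous with respect to $\mu$.
\end{description}
\end{assumption}

No spectral gap is required. We write $\|\cdot\|_1$ for the norm of $L^1(\mu)$, on which $e^{-\lambda t}T_t$ is a contraction. The limit of the nonnegative martingale $W_t:=e^{-\lambda t}\la\phi,X_t\ra$ is denoted by $W$.

\subsection{Preliminaries}

Fix $\alpha\in(1,2]$ and a function $L$ that varies slowly at infinity. We consider the finite and infinite variance cases
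$$
{\bf (G)}\quad \alpha=2\mbox{ and }L\equiv1;\qquad\qquad {\bf (S)}\quad y^{2-\alpha}L(y)\to\infty .
$$
By the representation theorem \cite[Theorem 1.3.1]{BGT}, after passing to an asymptotically equivalent function we may take $L(y)=L(1)\exp\int_1^{y\vee1}\eta(z)\,dz/z$, where $\eta(z)\to0$ and $|\eta|\le(\alpha-1)/2$. Put
$$
\rho(y):=y^\alpha L(1/y),\qquad \omega(y):=\sup_{\eps>0}\frac{\rho(\eps y)}{\rho(\eps)},\qquad \rho(0)=\omega(0)=0.
$$
Then $\rho$ is continuous, $\rho(y)y^{-(1+\alpha)/2}$ is nondecreasing, and $\omega$ is submultiplicative. Also $\omega(y)\le C_\delta(y^{\alpha-\delta}+y^{\alpha+\delta})$ for every $\delta>0$. Define $a_t$ by
$$
e^{\lambda t}\rho(1/a_t)=1 .
$$

In case (G), let $\D$ be the set of real $g\in L^1(\mu)$ with
$$
v(g):=\mu\big(\Var_\cdot\la g,X_1\ra\big)<\infty .
$$
In case (S), let $\D$ be the set of real $g\in L^1(\mu)$ for which the limit
\begin{equation}\label{DA}
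\Lambda_g(x):=\lim_{\eps\downarrow0}\rho(\eps)^{-1}\beta(x)\cE_x\chi(\eps\la g,Z\ra)
\end{equation}
exists $\mu$-a.e. and
$$
I(g):=\mu\Big(\omega(|g|)+\M\omega(|g|)+\sup_{\eps>0}\rho(\eps)^{-1}\beta\,\cE_\cdot\Phi(\eps\la g,Z\ra)\Big)<\infty .
$$
We then put $\Lambda(g):=\mu(\Lambda_g)$, so that $\Lambda(\theta g)=\theta^\alpha\Lambda(g)$ for $\theta>0$ and $\Lambda(-g)=\overline{\Lambda(g)}$. Condition \eqref{DA} is the usual Fourier criterion for $\la g,Z\ra$ to be attracted to an $\alpha$-stable law with the norming given by $\rho$. A zero limit is allowed. For local branching, a sufficient condition in terms of $p_n(x)$ is \eqref{tail} below.

A \emph{mode space} is a finite dimensional linear space $\G\subset\D$ such that $T_tg=e^{tB}g$ pointwise for $g\in\G$, where $B$ is a linear map on $\G$. We use this formula also for $t<0$, and we fix a norm $\|\cdot\|$ on $\G$. Let $\C_l$ (resp.\ $\C_c$) be the union of the mode spaces on which all eigenvalues of $B$ have real part greater than (resp.\ equal to) $\lambda/\alpha$. Let $\C_s$ be the set of real $f\in L^1(\mu)$ satisfying the following.
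\begin{description}
\item[(G)] $\sigma_f^2:=\sum_{k\ge0}e^{-\lambda(k+1)}v(T_kf)<\infty$, and $e^{-\lambda k/2}T_kf\to0$ in $\mu$-measure.
\item[(S)] $T_sf\in\D$ for a.e.\ $s$, and $\mu(\omega(|f|))+\int_0^\infty e^{-\lambda s}I(T_sf)\,ds<\infty$.
\end{description}

Let $h\in\C_c$, $h\ne0$. On its mode space write $B=\lambda/\alpha+\sS+\sN$, where $\sS$ and $\sN$ commute, $\sS$ is semisimple with purely imaginary spectrum, and $\sN$ is nilpotent. Put
$$
\tau=\tau(h):=\max\{k:\sN^kh\neq0\},\qquad h^*:=\sN^\tau h/\tau!,\qquad \ell:=\min(J,\tau)+1,
$$
where, with $\sup\varnothing=-1$,
$$
J:=\sup\Big\{j\in\{0,1,\dots\}:\int_1^\infty(\log y)^{\alpha j}L(y)\,\frac{dy}y<\infty\Big\}.
$$
The substitution $y=e^{\lambda r/\alpha}r^{-j}$ shows that, for integers $j\ge0$,
\begin{equation}\label{J}
\int_1^\infty e^{\lambda r}\rho(e^{-\lambda r/\alpha}r^j)\,dr<\infty\quad\Longleftrightarrow\quad j\le J .
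\end{equation}
By Lemma \ref{mart} below, $H(g):=\lim_{t\to\infty}\la T_{-t}g,X_t\ra$ exists in probability if $g\in\C_l$, and also if $g\in\C_c$ and $\tau(g)\le J$. The centerings are
$$
E_t(g):=H(T_tg)\quad(g\in\C_l),\qquad
E_t(h):=e^{\lambda t/\alpha}\sum_{\tau-\ell<k\le\tau}\frac{t^k}{k!}H(e^{t\sS}\sN^kh)\quad(h\in\C_c).
$$
The critical normalization $b_t$ is the solution of
\begin{equation}\label{bt}
\int_0^\infty e^{\lambda r}\rho\big(e^{\lambda(t-r)/\alpha}Q_t(r)/b_t\big)\,dr=1,\qquad
Q_t(r):=\Big|(t-r)^\tau{\bf 1}_{\{r\le t\}}-\sum_{j<\ell}\binom\tau jt^{\tau-j}(-r)^j\Big| .
\end{equation}
The integral is finite by \eqref{J}, so $b_t$ exists and is unique.

\subsection{Main results}

In case (S), define
$$
\kappa_l(g):=\int_0^\infty e^{\lambda s}\Lambda(-T_{-s}g)\,ds,\qquad
\kappa_s(f):=\int_0^\infty e^{-\lambda s}\Lambda(T_sf)\,ds,
$$
$$
\kappa_c(h):=\lim_{n\to\infty}\frac1n\int_0^n\Lambda\big((-1)^\ell e^{s\sS}h^*\big)\,ds .
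$$
In case (G), define
$$
\kappa_l(g):=-\frac12\sum_{k\ge0}e^{\lambda k}v(T_{-k-1}g),\qquad
\kappa_s(f):=-\frac{\sigma_f^2}2,\qquad
\kappa_c(h):=-\lim_{n\to\infty}\frac{e^{-\lambda}}{2n}\sum_{k=0}^{n-1}v(e^{k\sS}h^*).
$$
In both cases $\kappa_c(0):=0$.

\begin{thrm}\label{main}
Assume {\rm(G)} or {\rm(S)}. Let $g\in\C_l$, $h\in\C_c\setminus\{0\}$ and $f\in\C_s$, and put
$$
U_t:=\left(\frac{\la g,X_t\ra-E_t(g)}{a_t},\ \frac{\la h,X_t\ra-E_t(h)}{b_t},\ \frac{\la f,X_t\ra}{a_t}\right).
$$
(Omit the middle entry if $\C_c=\{0\}$.) For every $\theta\in\mathbb R^3$ and every bounded random variable $Y$,
\begin{equation}\label{result}
\lim_{t\to\infty}\E\big[Ye^{i\theta\cdot U_t}\big]=\E\Big[Y\exp\big\{W\big(\kappa_l(\theta_1g)+\kappa_c(\theta_2h)+\kappa_s(\theta_3f)\big)\big\}\Big].
\end{equation}
If $\phi\in\D$, then $\P(W>0)>0$. Whenever $\P(W>0)>0$, we have under $\P(\cdot\mid W>0)$
$$
\big(W_t,\ W_t^{-1/\alpha}U_t\big)\stackrel{d}{\to}(W,\zeta_l,\zeta_c,\zeta_s).
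$$
The four limits are independent, and $\zeta_l,\zeta_c,\zeta_s$ are strictly $\alpha$-stable (possibly zero), with characteristic functions $e^{\kappa_l(\theta g)}$, $e^{\kappa_c(\theta h)}$ and $e^{\kappa_s(\theta f)}$.
\end{thrm}

\begin{remark}
{\rm If $L\equiv1$, then $\ell=0$, $E_t(h)=0$, $a_t=e^{\lambda t/\alpha}$ and $b_t^\alpha=e^{\lambda t}t^{1+\alpha\tau}/(1+\alpha\tau)$. If $\int^\infty L(y)\,dy/y<\infty$, which is possible only for $\alpha<2$, then $\ell\ge1$. Some critical martingales then converge, and their limits are subtracted in $E_t(h)$. This does not occur with finite variance or with pure power tails.}
\end{remark}

In the setting of \cite{RSZ} the hypotheses take a concrete form.

\begin{cor}\label{cor}
Assume {\rm(HS)}, that the branching is local, and that the leading eigenvalue $\lambda$ of the generator of $(T_t)$ in $L^2(m)$ is positive. Then Assumption \ref{ass} holds for every initial state. Assume also {\rm(G)} or {\rm(S)}, and that
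\begin{equation}\label{tail}
\frac{\beta(x)\sum_{n\le y}n^2p_n(x)}{y^{2-\alpha}L(y)}\ \mbox{ is bounded on $E\times[1,\infty)$ and tends to $c(x)$ as $y\to\infty$.}
\end{equation}
Then $\phi\in\D$. For every $p\in(\alpha,\infty)$, every real function in $L^p(m)$ is the sum of its spectral components with real part greater than, equal to and less than $\lambda/\alpha$, and these belong to $\C_l$, $\C_c$ and $\C_s$ respectively. Thus Theorem \ref{main} applies to them. In case {\rm(S)},
$$
\Lambda(g)=\frac{\Gamma(3-\alpha)}{\alpha(\alpha-1)}\int_Ec(x)\,(-ig(x))^\alpha\,\mu(dx).
$$
\end{cor}

\begin{remark}
{\rm In case (S) of the corollary, if $c>0$ a.e., then nonzero test functions have non-degenerate limits. In case (G), condition \eqref{tail} says that $A$ is bounded. By \eqref{second} below, the series defining $\kappa_l$ and $\kappa_c$ then telescope to
$$
-2\kappa_l(g)=\int_0^\infty e^{\lambda s}\mu\big(A(T_{-s}g)^2\big)ds-\mu(g^2),\qquad
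-2\kappa_c(h)=\lim_{n\to\infty}\frac1n\int_0^n\mu\big(A(e^{s\sS}h^*)^2\big)ds .
$$
Together with \eqref{sigma}, this shows that the limit theorem of \cite{RSZ} is the case (G), $p=4$.}
\end{remark}

The next result identifies the exact hypothesis for the classical normalization. It makes no assumption on $A$.

\begin{thrm}\label{iff}
Assume {\rm(G)} and $\P(W>0)>0$, and let $f\in L^1(\mu)$ be real.
\begin{description}
\item[(i)] If $\sigma_f^2=\infty$, then $e^{-\lambda t/2}\la f,X_t\ra$ is not tight as $t\to\infty$.
\item[(ii)] If the branching is local, then
\begin{equation}\label{sigma}
\sigma_f^2=\mu(f^2)+\int_0^\infty e^{-\lambda s}\mu\big(A(T_sf)^2\big)\,ds\in[0,\infty],
\end{equation}
and $f\in\C_s$ if and only if $\sigma_f^2<\infty$. Hence $e^{-\lambda t/2}\la f,X_t\ra$ converges in distribution if and only if \eqref{sigma} is finite.
\item[(iii)] If the branching is local and $\phi\in L^2(\mu)$, then $e^{\lambda t/2}(W-W_t)$ is tight if and only if $\mu(A\phi^2)<\infty$. In that case $\phi\in\C_l$.
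\end{description}
\end{thrm}

Our last result allows any normalization. The condition $\phi\in L^2(\mu)$ holds automatically under (HS), by \eqref{holder} below.

\begin{thrm}\label{converse}
Suppose that the branching is local, $p_n(x)=p_n$ does not depend on $x$, and $\phi\in L^2(\mu)$. Let $\nu$ be the image of the measure $\beta(x)\mu(dx)p_n$ under $(x,n)\mapsto n\phi(x)$. The following are equivalent.
\begin{description}
\item[(a)] For some constants $c_t>0$, the pair $(W,\,e^{\lambda t}(W-W_t)/c_t)$ converges in distribution to a pair $(W,\zeta)$ with $\P(\zeta>0)>0$.
\item[(b)] For some $\alpha\in(1,2]$, the function $y\mapsto\int_{[0,y]}z^2\nu(dz)$ varies regularly at infinity with index $2-\alpha$.
\end{description}
Every limit in {\rm(a)} satisfies $\E[e^{-\theta\zeta}\mid W]=\exp(C\theta^\alpha W)$ for $\theta\ge0$, with some $C>0$. The Gaussian case $\alpha=2$ occurs if and only if $\sum_{n\le y}n^2p_n$ varies slowly.
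\end{thrm}

The condition $\P(\zeta>0)>0$ excludes limits of the form $\zeta=-CW$ with $C\ge0$.

\section{Estimates on the moments of $X$}

\subsection{Estimates on the first moment of $X$}

Let $\Omega_j$ be the event that the density in Assumption \ref{ass}(c) is at most $j$ at every atom of $X_1$. Then $\P(\Omega_j)\uparrow1$. Under $\P(\cdot\mid\Omega_j)$ the dynamics after time $1$ are unchanged, and the Markov property at time $1$ gives
\begin{equation}\label{first}
\E\la g,X_t\ra\le Ce^{\lambda t}\mu(g),\qquad t\ge1,\ g\ge0 .
\end{equation}
Convergence in probability and \eqref{result} pass from these conditional laws to $\P$. \emph{When proving such statements we therefore assume \eqref{first}.}

\begin{lemma}\label{sum}
Let $\eta_i$ be random variables arranged in successive groups, such that, given the past, the variables in each group are independent and centered. If $\Sigma:=\E\sum_i\Phi(\eta_i)<\infty$, then $\sum_i\eta_i$, summed group by group, converges in $L^1$, and $\E|\sum_i\eta_i|\le\sqrt\Sigma+2\Sigma$.
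\end{lemma}
\textbf{Proof:}
Split $\eta_i$ into $\eta_i{\bf 1}_{\{|\eta_i|\le1\}}$ and $\eta_i{\bf 1}_{\{|\eta_i|>1\}}$, and center both conditionally. The first parts are orthogonal, with total second moment at most $\Sigma$. The second parts have total absolute first moment at most $2\Sigma$.\hfill$\Box$

\subsection{Estimates on the second moment of $X$}

In this subsection the branching is local. Let $\widetilde T_t$ be the Feynman--Kac semigroup of $\xi$ with potential $-2V^-$. It is sub-Markovian, and $\widetilde T_t\le T_t$.

\begin{lemma}\label{lem:second}
Let $T_t|f|(x)<\infty$ and $F_s:=T_{t-s}f$. Then, in $[0,\infty]$,
\begin{align}
\E_x\la f,X_t\ra^2&=T_t(f^2)(x)+\int_0^tT_s[AF_s^2](x)\,ds,\label{second}\\
\Var_x\la f,X_t\ra&\ge\frac12\int_0^tT_s[AF_s^2](x)\,ds,\label{low1}\\
\Var_x\la f,X_t\ra&\ge(T_t-\widetilde T_t)(f^2)(x)+\int_0^t(T_s-\widetilde T_s)[AF_s^2](x)\,ds.\label{low2}
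\end{align}
\end{lemma}
\textbf{Proof:}
Formula \eqref{second} is classical for bounded $A$. In general, let $Y_n$ be the conditional expectation of $\la f,X_t\ra$ given the lives and offspring of the particles with $|u|<n$. Conditioning on the first branching and using induction on $n$, we get
$$
\E_xY_n^2=\E_x\Big[\sum_{u\in\cL_t,\,|u|<n}f(z_u(t))^2+\sum_{|u|<n,\,t_u\le t}N_u(N_u-1)F_{t_u}(y_u)^2+\sum_{|u|=n,\,s_u\le t}F_{s_u}(x_u)^2\Big].
$$
The left side increases to $\E_x\la f,X_t\ra^2$. By \eqref{mto}, the expectation of the first two sums increases to the right side of \eqref{second}. Since $F_s^2\le e^{Kt}T_{t-s}(f^2)$, the third sum contributes at most $e^{Kt}\E_x\sum_{u\in\cL_t,|u|\ge n}f(z_u(t))^2$. This tends to $0$ if $T_t(f^2)(x)<\infty$, and otherwise both sides of \eqref{second} are infinite.

Next, $M_s:=e^{\int_0^sV(\xi_r)dr}F_s(\xi_s)$ is a $\Pi_x$-martingale. For $j\in\{1,2\}$ put $\gamma_s:=j\int_0^sV^+(\xi_r)\,dr$. Since $e^{-\gamma_t}+\int_0^te^{-\gamma_s}d\gamma_s=1$, Fubini's theorem and Jensen's inequality give
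$$
F_0(x)^2=\Big(\Pi_x\Big[e^{-\gamma_t}M_t+\int_0^te^{-\gamma_s}M_s\,d\gamma_s\Big]\Big)^2
\le\Pi_x\Big[e^{-\gamma_t}M_t^2+\int_0^te^{-\gamma_s}M_s^2\,d\gamma_s\Big].
$$
Recall that $V^+\le A/2$. For $j=1$ we have $2V-V^+\le V$, so the right side is at most $T_t(f^2)+\frac12\int_0^tT_s[AF_s^2]ds$. For $j=2$ we have $2V-2V^+=-2V^-$, so it is at most $\widetilde T_t(f^2)+\int_0^t\widetilde T_s[AF_s^2]ds$. If \eqref{second} is finite, subtraction gives \eqref{low1} and \eqref{low2}. Otherwise the variance is infinite.\hfill$\Box$

\begin{lemma}\label{lem:sigma}
Formula \eqref{sigma} holds for every real $f\in L^1(\mu)$. If $\sigma_f^2<\infty$, then $e^{-\lambda k}\mu((T_kf)^2)\to0$.
\end{lemma}
\textbf{Proof:}
If $0\le g\in L^1(\mu)$ is bounded, then $e^{-\lambda s}\widetilde T_sg\to0$ pointwise. It is dominated by $e^{-\lambda s}T_sg$, which converges in $L^1(\mu)$, so $e^{-\lambda s}\mu(\widetilde T_sg)\to0$. By truncation, $\liminf_se^{-\lambda s}\mu((T_s-\widetilde T_s)g)\ge\mu(g)$ for every $g\ge0$.

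Orthogonality of martingale increments gives, also for non-local branching,
\begin{equation}\label{varsum}
e^{-\lambda k}\mu\big(\Var_\cdot\la f,X_k\ra\big)=\sum_{j<k}e^{-\lambda(j+1)}v(T_jf)\uparrow\sigma_f^2 .
\end{equation}
By \eqref{low2} and Fatou's lemma, $\sigma_f^2$ is at least the right side of \eqref{sigma}. On the other hand, \eqref{second} gives
$$
e^{-\lambda k}\mu\big(\Var_\cdot\la f,X_k\ra\big)+e^{-\lambda k}\mu\big((T_kf)^2\big)=\mu(f^2)+\int_0^ke^{-\lambda s}\mu\big(A(T_sf)^2\big)ds .
$$
Both assertions follow by letting $k\to\infty$.\hfill$\Box$

\subsection{Estimates on the characteristic function}

We return to general branching. For real $g\in L^1(\mu)$, put $\Delta(g):=\la g,X_1\ra-T_1g(x)$ under $\P_x$, and
$$
\Theta(g)(x):=\E_xe^{i\Delta(g)}-1=\E_x\chi(\Delta(g)).
$$
In case (G), put $I_1(g):=v(g)$ and $\Theta^0(g):=-\frac12\Var_\cdot\la g,X_1\ra$. In case (S), if $T_sg\in\D$ for a.e.\ $s\le1$, put
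$$
I_1(g):=\mu(\omega(|g|))+\int_0^1I(T_sg)\,ds,\qquad \Theta^0(g):=\int_0^1T_{1-s}\Lambda_{T_sg}\,ds .
$$

We need two elementary bounds. We have $|\chi|\le2\Phi$ and $\chi(y+z)-\chi(y)=e^{iy}\chi(z)+iz(e^{iy}-1)$. Treating $|z|\le\delta|y|/2$ and $|z|>\delta|y|/2$ separately, we get for each $\delta>0$
\begin{equation}\label{chi}
|\chi(y+z)-\chi(y)|\le\delta\Phi(y)+C_\delta\Phi(z).
\end{equation}
Also, $\omega(y)/y$ is nondecreasing and $\omega(2y)\le C\omega(y)$, so $\omega$ is comparable to the convex function $\int_0^y\omega(z)\,dz/z$. Jensen's inequality gives
\begin{equation}\label{jensen}
\mu(\omega(|T_sg|))\le C\mu(\omega(|g|)),\qquad 0\le s\le1 .
\end{equation}

\begin{lemma}\label{step}
Assume {\rm(G)} or {\rm(S)}, and let $I_1(g)<\infty$.
\begin{description}
\item[(i)] $\|\Theta(\eps g)\|_1+\mu\big(\E_\cdot\Phi(\eps\Delta(g))\big)\le CI_1(g)\rho(\eps)$ for all $\eps>0$, with $C$ independent of $g$.
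\item[(ii)] $\Theta(\eps g)/\rho(\eps)\to\Theta^0(g)$ in $L^1(\mu)$ as $\eps\downarrow0$.
\item[(iii)] On a mode space, $I_1(g)\le C\omega(\|g\|)$, the map $\Theta^0$ is continuous, and the convergence in {\rm(ii)} is uniform on bounded sets.
\end{description}
\end{lemma}
\textbf{Proof:}
In case (G), (i) and (ii) follow from $|\chi(y)|\le y^2/2$ and dominated convergence.

Consider case (S). Let $T_1|g|(x)<\infty$ and $F_s:=T_{1-s}g$. Reveal the lives and offspring of the particles born by time $1$, one particle at a time and generation by generation. When $u$ is revealed, the conditional expectation of $\la g,X_1\ra$ changes by
$$
\eta_u:=J_u+G_u-F_{s_u}(x_u),\qquad J_u:=\la F_{t_u},Z_u\ra{\bf 1}_{\{t_u\le1\}},\quad G_u:=g(z_u(1)){\bf 1}_{\{t_u>1\}} .
$$
These are martingale differences with sum $\Delta(g)$. By \eqref{mto},
\begin{align}
\E_x\sum_u\Phi(\eps J_u)&=\int_0^1T_s\big[\beta\,\cE_\cdot\Phi(\eps\la F_s,Z\ra)\big](x)\,ds,\label{heavy}\\
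\E_x\sum_u\big(\Phi(\eps G_u)+\Phi(\eps F_{s_u}(x_u))\big)&=T_1\Phi(\eps g)(x)+\Phi(\eps F_0(x))+\int_0^1T_s\M\Phi(\eps F_s)(x)\,ds.\label{light}
\end{align}
Under (S) we have $\Phi(\eps y)\le C\rho(\eps|y|)\le C\rho(\eps)\omega(|y|)$, and $\Phi(\eps y)=o(\rho(\eps))$ for fixed $y$. With \eqref{jensen}, it follows that the $\mu$-integrals of \eqref{heavy} and \eqref{light} are at most $CI_1(g)\rho(\eps)$, and that the integral of \eqref{light} is $o(\rho(\eps))$.

Let $\Delta_u$ be the sum of the differences preceding $\eta_u$. Telescoping $e^{i\eps\Delta(g)}-1$, and using the martingale property and dominated convergence, we get for a.e.\ $x$
\begin{equation}\label{tele}
\Theta(\eps g)(x)=\E_x\sum_ue^{i\eps\Delta_u}\chi(\eps\eta_u).
\end{equation}
This bounds the first term in (i). The bound on the second term follows from it, because
$$
\Phi(y)\le C\int_0^1(1-\cos sy)\,s^{-2}ds\qquad\mbox{and}\qquad\int_0^1\rho(s\eps)\,s^{-2}ds\le C\rho(\eps).
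$$

By \eqref{chi}, replacing $\eta_u$ by $J_u$ in \eqref{tele} makes an error that is $o(\rho(\eps))$ in $L^1(\mu)$. Integrating out $Z_u$ then leaves
$$
\E_x\sum_{u:\,t_u\le1}e^{i\eps\Delta_u}\,\cE_{y_u}\chi(\eps\la F_{t_u},Z\ra).
$$
After division by $\rho(\eps)$, the term of $u$ tends to $\Lambda_{F_{t_u}}(y_u)/\beta(y_u)$. By \eqref{mto}, the supremum in the definition of $I$ provides an integrable majorant. Dominated convergence and \eqref{mto} give (ii).

For (iii), in both cases $I_1(\theta g)\le\omega(|\theta|)I_1(g)$ and $I_1(g+g')\le C(I_1(g)+I_1(g'))$. Expansion in a basis gives the first assertion. By \eqref{chi} and (i),
$$
\rho(\eps)^{-1}\|\Theta(\eps(g+g'))-\Theta(\eps g)\|_1\le C\delta\,\omega(\|g\|)+C_\delta\,\omega(\|g'\|).
$$
Thus the maps $g\mapsto\Theta(\eps g)/\rho(\eps)$ are equicontinuous on bounded sets, and the rest follows from (ii).\hfill$\Box$

\medskip
Define
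$$
D(r,g):=\la g,X_{r+1}\ra-\la T_1g,X_r\ra .
$$
Given $\mathcal F_r$, this is a sum of independent copies of $\Delta(g)$, one started from each atom of $X_r$. Let $r$ run over a grid of spacing $1$ in $[1,\infty)$. Lemmas \ref{sum} and \ref{step}, with \eqref{first}, give convergence in $L^1$ and the bound
\begin{equation}\label{neg}
\E\Big|\sum_rD(r,\eps_rg_r)\Big|\le C(\Sigma+\sqrt\Sigma)\qquad\mbox{if }\ \Sigma:=\sum_re^{\lambda r}\rho(\eps_r)I_1(g_r)<\infty .
\end{equation}
In a mode space we may take $\Sigma=\sum_re^{\lambda r}\rho(\|\eps_rg_r\|)$ instead.

\section{Proofs of Main Results}

\subsection{A basic law of large numbers}

For complex $k\in L^1(\mu)$ and $t\ge1$, put
$$
\delta_t(k):=\E\big|e^{-\lambda t}\la k,X_t\ra-\mu(k)W_t\big| .
$$
By \eqref{first}, $\delta_t$ is a seminorm with $\delta_t(k)\le C\|k\|_1$.

\begin{lemma}\label{lln}
As $t\to\infty$, $\delta_t\to0$ uniformly on compact subsets of $L^1(\mu)$.
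\end{lemma}
\textbf{Proof:}
It suffices to treat one real $k$. Since $\delta_t(\phi)=0$, we may assume $\mu(k)=0$. Fix $s$ and write
$$
e^{-\lambda(t+s)}\la k,X_{t+s}\ra=e^{-\lambda t}\la e^{-\lambda s}T_sk,X_t\ra+\sum_{u\in\cL_t}e^{-\lambda t}\eta^u,
$$
where $\eta^u$ is the copy of $\eta:=e^{-\lambda s}(\la k,X_s\ra-T_sk(x))$ generated by $u$. Lemma \ref{sum} applies to the last sum with $\Sigma\le C\mu\big(\E_\cdot[|\eta|(1\wedge e^{-\lambda t}|\eta|)]\big)$, which tends to $0$ as $t\to\infty$. Hence $\limsup_t\delta_t(k)\le C\|e^{-\lambda s}T_sk\|_1$. Now let $s\to\infty$.\hfill$\Box$

\begin{lemma}\label{mart}
{\rm(i)} $H(g)$ exists if $g\in\C_l$, or if $g\in\C_c$ and $\tau(g)\le J$. Under \eqref{first} the convergence is in $L^1$.

{\rm(ii)} If $\phi\in\D$, then $\P(W>0)>0$. If $\P(W>0)>0$, then $\E_xW=\phi(x)$ for $\mu$-a.e.\ $x$.
\end{lemma}
\textbf{Proof:}
(i) The martingale $\la T_{-t}g,X_t\ra$, $t\ge1$, has increments $D(n,T_{-n-1}g)$ at integer times. If $g\in\C_l$, then $\|T_{-n}g\|\le Ce^{-(\lambda/\alpha+\delta)n}$ for some $\delta>0$. If $g\in\C_c$, then $\|T_{-n}g\|\le Ce^{-\lambda n/\alpha}n^{\tau(g)}$. Using \eqref{J} in the second case, we get $\sum_ne^{\lambda n}\rho(\|T_{-n}g\|)<\infty$. By \eqref{neg} the martingale converges in $L^1$ along the integers, and hence along the reals.

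(ii) If $\phi\in\D$, then $\phi\in\C_l$. So $\E[W;\Omega_j]=\E[W_1;\Omega_j]$, which is positive for large $j$. For the second assertion, $k(x):=\E_xW\le\phi(x)$ satisfies $T_tk=e^{\lambda t}k$ by the branching property. By Assumption \ref{ass}(b), $k=\mu(k)\phi$ a.e. Thus $\E[W\mid\mathcal F_t]=\mu(k)W_t$ for $t\ge1$. Letting $t\to\infty$ gives $W=\mu(k)W$, so $\mu(k)=1$.\hfill$\Box$

\subsection{Proof of the main theorem}

Put $\mathbb S_t:=(t+\mathbb Z)\cap[1,\infty)$. We may let $t\to\infty$ along an arbitrary sequence. The union of the grids is then countable, and $W_r\to W$ almost surely along it.

\begin{lemma}\label{array}
Let $g_r^t\in L^1(\mu)$, $r\in\mathbb S_t$, be real functions such that $\Xi_t:=\sum_rD(r,g_r^t)$ converges in probability. Suppose there are a compact set $\mathcal K\subset L^1(\mu)$, complex functions $k_r^t\in\mathcal K$ and weights $w_r^t\ge0$ such that $\sup_t\sum_rw_r^t<\infty$ and, as $t\to\infty$,
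$$
\sum_{r\le n}w_r^t\to0\ \mbox{ for each }n,\qquad\sum_r\big\|e^{\lambda r}\Theta(g_r^t)-w_r^tk_r^t\big\|_1\to0,\qquad\sum_rw_r^t\mu(k_r^t)\to\kappa .
$$
Then $\E[Ye^{i\Xi_t}]\to\E[Ye^{\kappa W}]$ for every bounded $Y$.
\end{lemma}
\textbf{Proof:}
We drop the index $t$ and write $\Theta_r=\Theta(g_r)$ and $D_r=D(r,g_r)$. Since $\Re\Theta_r\le0$, we have $\Re\kappa\le0$. We claim that, for some constant $C_0$,
\begin{equation}\label{three}
\sum_r\la\Theta_r,X_r\ra=\kappa W+o_\P(1),\quad\sum_r\la|\Theta_r|,X_r\ra\le C_0W+o_\P(1),\quad\sum_r\la|\Theta_r|^2,X_r\ra=o_\P(1).
\end{equation}
By \eqref{first} and Lemma \ref{lln}, the first sum differs from $\sum_rw_r\mu(k_r)W_r$ by $o(1)$ in $L^1$. This proves the first statement, and the same argument with $|k_r|$ proves the second. For the third, put $y_r:=e^{-\lambda r}w_rk_r$. Since $|\Theta_r|\le2$, we have $|\Theta_r|^2\le4|\Theta_r-y_r|+4\Phi(|y_r|)$. Moreover,
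$$
\sum_re^{\lambda r}\mu(\Phi(|y_r|))=\sum_rw_r\,\mu\big(|k_r|(1\wedge e^{-\lambda r}w_r|k_r|)\big)\to0,
$$
because $\sup_re^{-\lambda r}w_r\to0$ and $\mathcal K$ is compact. This proves \eqref{three}.

We may assume that $Y=0$ on $\{W>M\}$ for some $M$. Let $\varsigma$ be the first $r\in\mathbb S_t$ such that
$$
\sum_{s\le r}\la|\Theta_s|,X_s\ra>C_0M+1\qquad\mbox{or}\qquad\sum_{s\le r}\la|\Theta_s|^2,X_s\ra>1/4 .
$$
Then $\{r<\varsigma\}\in\mathcal F_r$, and $\P(\varsigma<\infty,\,W\le M)\to0$ by \eqref{three}. Put
$$
\pi_r:=\E[e^{iD_r}\mid\mathcal F_r]=\prod_{u\in\cL_r}\big(1+\Theta_r(z_u(r))\big),\qquad\Upsilon:=\prod_{r<\varsigma}e^{iD_r}/\pi_r .
$$
Since $|1+z|\ge e^{-2|z|}$ for $|z|\le1/2$, the partial products of $\Upsilon$ form a martingale bounded by $e^{2C_0M+2}$. For fixed $n$ we have $\sum_{r\le n}\la|\Theta_r|,X_r\ra\to0$ in $L^1$. Also $|\pi_r-1|\le\la|\Theta_r|,X_r\ra$ and $\E[|e^{iD_r}-1|^2\mid\mathcal F_r]\le2|\pi_r-1|$. Hence the partial product over $r\le n$ tends to $1$ in probability as $t\to\infty$.

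It follows that $\E[Y'\Upsilon]\to\E Y'$ for bounded $\mathcal F_n$-measurable $Y'$, and then, by $L^1$ approximation, for all bounded $Y'$. Take $Y'=Ye^{\kappa W}$. By \eqref{three}, $\prod_r\pi_r\to e^{\kappa W}$ in probability. So $Y'\Upsilon-Ye^{i\Xi_t}$ is bounded and tends to $0$ in probability.\hfill$\Box$

\medskip
We next study the critical normalization. Split $T_th=h_t'+h_t''$, where
$$
h_t':=e^{t(\lambda/\alpha+\sS)}\sum_{k\le\tau-\ell}\frac{t^k}{k!}\sN^kh,
$$
so that $E_t(h)=H(h_t'')$. Let $h_t(r):=T_{-r}h_t'$ for $0\le r\le t$, and $h_t(r):=-T_{-r}h_t''$ for $r>t$. Put
$$
\eps_t(r):=e^{\lambda(t-r)/\alpha}Q_t(r)/b_t,\qquad w_t(r):=e^{\lambda r}\rho(\eps_t(r)),\qquad d_t(r):=r\wedge|t-r| .
$$
By \eqref{bt}, $w_t$ is a probability density on $(0,\infty)$.

\begin{lemma}\label{crit}
{\rm(i)} As $d_t(r)\to\infty$, uniformly in $t$, $r$ and $|s|\le1$,
$$
\eps_t(r)\to0,\qquad w_t(r+s)=(1+o(1))w_t(r),\qquad h_t(r)/b_t=\eps_t(r)\big((-1)^\ell e^{(t-r)\sS}h^*+o(1)\big).
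$$

{\rm(ii)} For each $n$, $\ \sup_{r:\,d_t(r)\le n}\big[w_t(r)+e^{\lambda r}\rho(\|h_t(r)\|/b_t)\big]\to0$ as $t\to\infty$.
\end{lemma}
\textbf{Proof:}
Expanding $T_{-r}$, we get
$$
h_t(r)=e^{(t-r)(\lambda/\alpha+\sS)}\sum_{j=0}^\tau P_j(t,r)\frac{\sN^jh}{j!}.
$$
For $r\le t$, $P_j$ is the sum of the terms $\binom jkt^k(-r)^{j-k}$ with $k\le\tau-\ell$. For $r>t$ it is minus the sum of those with $k>\tau-\ell$. In particular $Q_t=|P_\tau|$.

If $\ell=0$, then $P_j=(t-r)^j{\bf 1}_{\{r\le t\}}$. If $\ell=\tau+1$, then $P_j=-(t-r)^j{\bf 1}_{\{r>t\}}$. If $1\le\ell\le\tau$, Taylor's formula gives
\begin{equation}\label{taylor}
(-1)^\ell P_\tau(t,r)=\ell\binom\tau\ell\int_0^{r\wedge t}(r-y)^{\ell-1}(t-y)^{\tau-\ell}dy\ \asymp\ t^{\tau-\ell}r^{\ell-1}(r\wedge t).
\end{equation}
In this last case, for $r\ge1$, each monomial of $\partial_rP_\tau$, or of $P_j$ with $j<\tau$, is at most $C/r$ times the right side. So in all cases, wherever $d_t(r)\ge1$,
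\begin{equation}\label{Q}
P_\tau=(-1)^\ell Q_t,\qquad|\partial_rQ_t|+\sum_{j<\tau}|P_j|\le CQ_t/d_t .
\end{equation}

(i) The expansion of $h_t(r)$ follows from \eqref{Q}. So does the relation
$$
\eps_t(r+s)=e^{-\lambda s/\alpha}e^{O(1/d_t(r))}\eps_t(r),\qquad d_t(r)\ge2,\ |s|\le1 .
$$
Hence $w_t(r)\le C\int_0^1w_t(r+s)\,ds\le C$, that is, $\rho(\eps_t(r))\le Ce^{-\lambda r}$. Thus $\eps_t(r)\to0$. The statement about $w_t(r+s)$ now follows from the regular variation of $\rho$.

(ii) Consider first $r\le n$. If $\ell=\tau+1$, both terms vanish for $t\ge n$. Otherwise $\ell=J+1$, and $\eps_t(r)+\|h_t(r)\|/b_t\le C_n\eta_t$, where $\eta_t:=e^{\lambda t/\alpha}t^{\tau-\ell}/b_t$. For some $c>0$ we have $Q_t(r)\ge ct^{\tau-\ell}r^\ell$ on $[0,t/2]$, so
$$
\int_0^{t/2}e^{\lambda r}\rho\big(c\eta_te^{-\lambda r/\alpha}r^\ell\big)\,dr\le1 .
$$
By \eqref{J} this forces $\eta_t\to0$.

Now consider $|t-r|\le n$. Put $t^*:=t-1$ if $\ell\le\tau$, and $t^*:=t+1$ otherwise. The formulas for $P_j$ give $Q_t(r)+\|h_t(r)\|\le C_nQ_t(t^*)$, so it suffices to prove $w_t(t^*)\to0$. Let $O_j$ be the interval of length $j$ that starts at $t^*$ and leads away from $t$. For large $t$ we have $Q_t\ge cQ_t(t^*)$ on $O_j$, with $c>0$ independent of $j$. Therefore
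$$
\int_{O_j}e^{\lambda r}\rho\big(ce^{\lambda(t^*-r)/\alpha}\eps_t(t^*)\big)\,dr\le1 .
$$
Taking $j=1$ shows that $\eps_t(t^*)\to0$. By regular variation, the integral is then asymptotic to $jc^\alpha w_t(t^*)$. Since $j$ is arbitrary, $w_t(t^*)\to0$.\hfill$\Box$

\medskip
\textbf{Proof of Theorem \ref{main}:}
Put $f_k:=\theta_3T_kf$ for integers $k\ge0$, and $f_k:=-\theta_1T_kg$ for $k<0$. The definition of $\C_s$, \eqref{jensen} and Lemma \ref{step}(iii) give
\begin{equation}\label{summable}
\sum_{k\in\mathbb Z}e^{-\lambda k}I_1(f_k)<\infty .
\end{equation}
Let $r_t:=\min\mathbb S_t\in[1,2)$. Telescoping and Lemma \ref{mart} give
\begin{equation}\label{decomp}
\theta\cdot U_t=\Big\la\frac{f_{t-r_t}}{a_t}+\frac{\theta_2h_t(r_t)}{b_t},X_{r_t}\Big\ra
+\sum_{r\in\mathbb S_t}D\Big(r,\frac{f_{t-r-1}}{a_t}\Big)+\sum_{r\in\mathbb S_t}D\Big(r,\frac{\theta_2h_t(r+1)}{b_t}\Big).
\end{equation}

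The function in the first term tends to $0$ in $\mu$-measure. For $h_t(r_t)/b_t$ this follows from Lemma \ref{crit}(ii). For $f_{t-r_t}/a_t$ it is part of the definition of $\C_s$ in case (G). In case (S) it follows from \eqref{summable} and $\mu(\rho(|f_k|/a_t))\le e^{-\lambda t}\mu(\omega(|f_k|))$. By \eqref{first}, the maximum of its modulus over the atoms of $X_{r_t}$ tends to $0$ in probability. Since $\E X_{r_t}(E)\le C$, the first term of \eqref{decomp} is $o_\P(1)$.

Choose $n_t\to\infty$ with $n_t\le t/4$, so slowly that the supremum in Lemma \ref{crit}(ii) with $n=n_t+1$ is $o(1/n_t)$. Define
$$
g_r^t:=\begin{cases}
f_{t-r-1}/a_t&\mbox{if }|t-r-1|\le n_t,\\
\theta_2h_t(r+1)/b_t&\mbox{if }d_t(r+1)>n_t,\\
0&\mbox{otherwise.}
\end{cases}
$$
The first two ranges are disjoint. By \eqref{neg}, \eqref{summable} and the choice of $n_t$, the terms of the two series in \eqref{decomp} that we have left out contribute $o(1)$ in $L^1$. It remains to check the hypotheses of Lemma \ref{array} on each range.

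On the first range put $k=t-r-1$. By Lemma \ref{step},
$$
e^{\lambda r}\Theta(g_r^t)=e^{-\lambda(k+1)}\frac{\Theta(f_k/a_t)}{\rho(1/a_t)}\ \to\ e^{-\lambda(k+1)}\Theta^0(f_k)\quad\mbox{in }L^1(\mu),
$$
and the norms are dominated by a multiple of the terms of \eqref{summable}. An absolutely summable sequence in $L^1(\mu)$ is the product of summable weights and a null sequence, and a null sequence is relatively compact. So the hypotheses hold on this range. Its contribution to $\kappa$ is
$$
\sum_{k\in\mathbb Z}e^{-\lambda(k+1)}\mu(\Theta^0(f_k))=\kappa_l(\theta_1g)+\kappa_s(\theta_3f).
$$
In case (S) we used here the identity $\mu(\Theta^0(g'))=\int_0^1e^{\lambda(1-s)}\Lambda(T_sg')\,ds$.

On the second range put $\Psi_k:=e^{-\lambda}\Theta^0((-1)^\ell\theta_2e^{k\sS}h^*)$. These functions lie in a compact subset of $L^1(\mu)$. Lemmas \ref{step}(iii) and \ref{crit}(i) give, uniformly in $r$,
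$$
e^{\lambda r}\Theta(g_r^t)=w_t(r+1)\big(\Psi_{t-r-1}+o(1)\big)\quad\mbox{in }L^1(\mu).
$$
Let $w_r^t:=w_t(r+1)$ on this range, and $w_r^t:=0$ at the other points of $t+\mathbb Z$. Since $w_t$ is a probability density, Lemma \ref{crit} and the choice of $n_t$ give
$$
\sum_rw_r^t\to1,\qquad\sum_r|w_{r+1}^t-w_r^t|\to0 .
$$
Thus, for fixed $n$, replacing $\mu(\Psi_k)$ by its average over $n$ consecutive indices changes $\sum_rw_r^t\mu(\Psi_{t-r-1})$ by $o(1)$. The sequence $\mu(\Psi_k)$ is almost periodic, so these averages converge to its mean as $n\to\infty$, uniformly in $k$. The contribution to $\kappa$ is therefore this mean. It equals $\kappa_c(\theta_2h)$; in case (S), use $T_se^{k\sS}h^*=e^{\lambda s/\alpha}e^{(k+s)\sS}h^*$ and the homogeneity of $\Lambda$.

Lemma \ref{array} now gives \eqref{result}. This is stable convergence, so it holds jointly with $W_t\to W$ and under $\P(\cdot\mid W>0)$. Each exponent is positively homogeneous of degree $\alpha$, which gives the last assertion of the theorem. The assertion about $\phi$ is Lemma \ref{mart}(ii).\hfill$\Box$

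\medskip
\textbf{Proof of Corollary \ref{cor}:}
We use the following facts from \cite[Section 1.3]{RSZ}, whose proofs need only (HS) and the boundedness of $V$. The operators $T_t$ and their adjoints are compact on $L^2(m)$. The number $e^{\lambda t}$ is a simple eigenvalue of both, and it strictly dominates the rest of the spectrum. The eigenfunctions $\phi$ and $\psi$ are continuous and strictly positive, with $m(\phi\psi)=1$. The generalized eigenfunctions have continuous versions, on which $T_t$ acts pointwise by a matrix exponential.

Take $\mu:=\psi m$. Parts (a) and (c) of Assumption \ref{ass} are clear. Part (b) holds for $g\in L^2(m)$, which is continuously and densely embedded in $L^1(\mu)$, and hence it holds for all $g\in L^1(\mu)$.

Both $T_t$ and its adjoint are bounded on $L^1(m)$ and on $L^\infty(m)$. An operator with this property that is compact on $L^2(m)$ is compact on $L^p(m)$ for all $1<p<\infty$. Moreover, its nonzero eigenvalues, their generalized eigenspaces and their Riesz projections do not depend on $p$; see \cite[Section 4.2]{Dav}. So $\psi$ and all generalized eigenfunctions belong to every $L^p(m)$, $1<p<\infty$. H\"older's inequality now gives
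\begin{equation}\label{holder}
\mu(|g|^q)\le C\|g\|_{L^p(m)}^q,\qquad1\le q<p<\infty .
\end{equation}
If $f$ is the third spectral component of a function in $L^p(m)$, the spectral radius formula gives $\|T_sf\|_{L^p(m)}\le Ce^{(\lambda/\alpha-\delta)s}$ for some $\delta>0$. Since $p>\alpha$, \eqref{holder} and the bound on $\omega$ yield $\mu(\omega(|T_sf|))\le Ce^{(\lambda-\delta')s}$ for some $\delta'>0$. Likewise $\mu(\omega(|g|))<\infty$ on the generalized eigenspaces. In case (G), $A$ is bounded, and Lemmas \ref{lem:second} and \ref{lem:sigma} finish the proof.

In case (S), splitting $\{n>1/\eps\}$ into dyadic blocks and using \eqref{tail} gives, for $\eps\le1$,
$$
\beta(x)\cE_x\Phi(\eps N)\le C\sum_{j\ge0}2^j\rho(2^{-j}\eps)\le C\rho(\eps).
$$
For $\eps>1$ the left side is at most $K\eps\le C\rho(\eps)$. Hence $I(g)\le C\mu(\omega(|g|))$.

It remains to verify \eqref{DA}. By \eqref{tail}, the measures $\rho(\eps)^{-1}\beta(x)\sum_np_n(x)(\eps n)^2\delta_{\eps n}$ have distribution functions tending to $c(x)y^{2-\alpha}$ for $y>0$. Also $\rho(\eps)^{-1}\beta(x)\cE_x[\eps N;\eps N>y]\le Cy\,\omega(1/y)$, which tends to $0$ as $y\to\infty$. Therefore, for real $z$,
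$$
\frac{\beta(x)\cE_x\chi(\eps Nz)}{\rho(\eps)}\to c(x)\int_{[0,\infty)}\frac{\chi(yz)}{y^2}\,d(y^{2-\alpha})=c(x)\frac{\Gamma(3-\alpha)}{\alpha(\alpha-1)}(-iz)^\alpha .
$$
For $\alpha=2$ the integrator is the unit mass at $0$.\hfill$\Box$

\subsection{Proofs of the converse results}

\textbf{Proof of Theorem \ref{iff}:}
Let $Y$ be a real functional of the process that is $\P_x$-integrable for a.e.\ $x$. Let $Y^u$ be its copy generated by $u\in\cL_t$. We claim that, for $\theta\ne0$,
\begin{equation}\label{anti}
\limsup_{t\to\infty}\Big|\E\exp\Big(i\theta e^{-\lambda t/2}\sum_{u\in\cL_t}Y^u\Big)\Big|\le\E\exp\Big(-\frac{\theta^2}2\mu(\Var_\cdot Y)W\Big).
\end{equation}
Put
$$
k_j(x):=j\phi(x)\wedge\inf_{0<\eps\le1/j}\eps^{-2}\big(1-|\E_xe^{i\eps Y}|^2\big).
$$
By symmetrization and Fatou's lemma, $k_j(x)\uparrow\Var_xY\in[0,\infty]$. Since $|z|\le e^{-(1-|z|^2)/2}$, conditioning on $\mathcal F_t$ bounds the modulus in \eqref{anti}, for large $t$, by $\E\exp(-\frac12\theta^2e^{-\lambda t}\la k_j,X_t\ra)$. Apply Lemma \ref{lln} and let $j\to\infty$ to get \eqref{anti}.

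(i) Take $Y=e^{-\lambda k/2}\la f,X_k\ra$ and let $k\to\infty$, using \eqref{varsum}. For every $\theta\ne0$, the modulus of the characteristic function of $e^{-\lambda t/2}\la f,X_t\ra$ has upper limit at most $\P(W=0)<1$. This rules out tightness.

(ii) This follows from Lemma \ref{lem:sigma}, part (i) and Theorem \ref{main}.

(iii) If $\mu(A\phi^2)<\infty$, then $v(\phi)<\infty$ by \eqref{second}, and Theorem \ref{main} applies with $g=\phi$. Conversely, assume tightness. Then \eqref{anti} with $Y=W-W_0$ gives $\mu(\Var_\cdot W)<\infty$. By Lemma \ref{mart}(ii), $\Var_xW_1\le\Var_xW$ a.e. Now \eqref{low1} gives $\mu(A\phi^2)<\infty$.\hfill$\Box$

\medskip
\textbf{Proof of Theorem \ref{converse}:}
Note first that $\mu(A)>0$. Otherwise $T_t1\le1+\int_0^tT_sV^+ds=1$ a.e., which contradicts Assumption \ref{ass}(b) for $g=\phi\wedge1$.

Suppose $\sum n^2p_n<\infty$. Then (b) holds with $\alpha=2$. Theorem \ref{main} gives (a) with a conditionally Gaussian limit, which is nonzero by \eqref{low1}. By convergence of types, any other limit in (a) is a positive multiple of this one.

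From now on let $\sum n^2p_n=\infty$. Put
$$
\Psi(y):=\sum_np_n(e^{-ny}-1+ny),\qquad G(\eps):=\mu(\beta\Psi(\eps\phi))=\int(e^{-\eps z}-1+\eps z)\,\nu(dz).
$$
The function $\Psi(y)/y$ increases. The function $\Psi(y)/y^2$ decreases, and it tends to $\infty$ as $y\downarrow0$. Hence
\begin{equation}\label{Psi}
(z\wedge z^2)\Psi(y)\le\Psi(zy)\le(z\vee z^2)\Psi(y),
\end{equation}
and $G\asymp\Psi$. We have $G''(\eps)=\int e^{-\eps z}z^2\nu(dz)$. By Karamata's Tauberian theorem and the monotone density theorem \cite[Section 1.7]{BGT}, (b) holds if and only if $G$ varies regularly at $0$ with index $\alpha$. Likewise $\sum_{n\le y}n^2p_n$ varies slowly if and only if $\Psi$ varies regularly at $0$ with index $2$.

Each of (a) and (b) implies $\P(W>0)>0$. Under (a), we would otherwise have $W-W_t\le0$. Under (b), $\sum n^qp_n<\infty$ for some $q\in(1,2)$, so $\phi\in\D$ for the choice $\rho(y)=y^q$, and Lemma \ref{mart}(ii) applies. In Steps 1--4 we may therefore use $\E_xW=\phi(x)$ a.e.

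\smallskip
\emph{Step 1: the Laplace transform of $W$.} Put
$$
q_\eps(x):=1-\E_xe^{-\eps W},\qquad R_\eps(x):=\E_x[e^{-\eps W}-1+\eps W],\qquad R(\eps):=\mu(R_\eps).
$$
Then $R$ is continuous, positive and increasing, and it satisfies \eqref{Psi} in place of $\Psi$. Almost everywhere, $R_\eps=\eps\phi-q_\eps$ and $q_\eps/\eps\uparrow\phi$ as $\eps\downarrow0$. Let
$$
k_\eps:=\beta\sum_np_n\big((1-q_\eps)^n-1+nq_\eps\big).
$$
The branching property and the evolution equation for the generating functional of $X$ give
$$
q_\eps=T_tq_{\eps e^{-\lambda t}}-\int_0^tT_sk_{\eps e^{-\lambda s}}\,ds .
$$
As $t\to\infty$ the first term tends to $\eps\phi$ in $L^1(\mu)$, so
\begin{equation}\label{Reps}
R_\eps=\int_0^\infty T_sk_{\eps e^{-\lambda s}}\,ds\quad\mbox{a.e.}
\end{equation}
For $0\le y\le1$ we have $|(1-y)^n-e^{-ny}|\le ny^2/2$. With \eqref{Psi} this gives
$$
|k_\eps-\beta\Psi(\eps\phi)|\le C\eps^2\phi^2+K\big(1-(q_\eps/\eps\phi)^2\big)(\phi+\phi^2)\Psi(\eps).
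$$
By dominated convergence,
\begin{equation}\label{keps}
\|k_\eps-\beta\Psi(\eps\phi)\|_1=o(\Psi(\eps)),\qquad\eps\downarrow0 .
\end{equation}
Integrating \eqref{Reps} against $\mu$, we get
$$
R(\eps)\sim\frac\eps\lambda\int_0^\eps G(y)y^{-2}\,dy .
$$
In particular $\eps^2=o(R(\eps))$. The integrand is monotone. So, for $\alpha>1$, Karamata's theorem and the monotone density theorem show that $R$ varies regularly with index $\alpha$ if and only if $G$ does.

\smallskip
\emph{Step 2: conditional Laplace transforms.} Put $Y_t:=e^{\lambda t}(W-W_t)$. We show that, if $e^{\lambda t}R(\eps_t)$ is bounded, then
\begin{equation}\label{laplace}
\log\E[e^{-\eps_tY_t}\mid\mathcal F_t]=e^{\lambda t}R(\eps_t)W+o_\P(1).
\end{equation}
Here $\eps_t\to0$, and we may assume \eqref{first}. The left side equals $\la R_{\eps_t}+q_{\eps_t}+\log(1-q_{\eps_t}),X_t\ra$. Since $\E\la q_{\eps_t}^2,X_t\ra\le Ce^{\lambda t}\eps_t^2\to0$, it equals $\la R_{\eps_t},X_t\ra+o_\P(1)$.

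By Helly's selection theorem, \eqref{Psi} and dominated convergence, the family $\beta\Psi(\eps\phi)/\Psi(\eps)$, $0<\eps\le1$, is relatively compact in $L^1(\mu)$. Lemma \ref{lln} and \eqref{keps} therefore give $\delta_t(k_\eps)=o(\mu(k_\eps))$ as $t\to\infty$ and $\eps\to0$. Conditioning on $\mathcal F_t$ shows that $\delta_t(T_sk)\le e^{\lambda s}\delta_{t+s}(k)$. Now \eqref{Reps} yields $\delta_t(R_{\eps_t})=o(R(\eps_t))$, which proves \eqref{laplace}.

\smallskip
\emph{Step 3: {\rm(b)} implies {\rm(a)}.} Define $c_t$ by $e^{\lambda t}R(1/c_t)=1$. By Steps 1 and 2,
$$
\E[e^{-\theta Y_t/c_t}\mid\mathcal F_t]\to e^{\theta^\alpha W}\quad\mbox{in probability},\qquad\theta>0 .
$$
The limit is the Laplace transform of a centered stable law with no negative jumps, which charges $(0,\infty)$ when $W>0$. Pass to subsequences along which the convergence is almost sure for rational $\theta$. The continuity theorem for Laplace transforms shows that the conditional laws converge. Since $W_t\to W$, (a) follows.

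\smallskip
\emph{Step 4: {\rm(a)} implies {\rm(b)}.} Suppose that, along a sequence, $e^{\lambda t}R(\eps_t)\to c<\infty$ and $(W,\eps_tY_t)\stackrel d\to(W,\zeta')$. We claim that
\begin{equation}\label{identify}
\E[e^{-\zeta'}\mid W]=e^{cW}.
\end{equation}
Let $\gamma$ be a continuous function supported in $[0,M]$. Let $O_t$ be the event $\{\E[e^{-2\eps_tY_t}\mid\mathcal F_t]\le e^{4cM}+1\}$. By \eqref{laplace} and $R(2\eps)\le4R(\eps)$, we have $\gamma(W_t){\bf 1}_{O_t}\to\gamma(W)$ in probability. The variables $\gamma(W_t){\bf 1}_{O_t}e^{-\eps_tY_t}$ are bounded in $L^2$, so their expectations tend to $\E[\gamma(W)e^{-\zeta'}]$. Their conditional expectations given $\mathcal F_t$ are bounded and tend to $\gamma(W)e^{cW}$ in probability. This proves \eqref{identify}.

Suppose $e^{\lambda t}R(1/c_t)\to\infty$ along a sequence, and choose $\eps_t$ with $e^{\lambda t}R(\eps_t)=1$. By \eqref{Psi} for $R$ we have $\eps_tc_t\to0$, so $\eps_tY_t\to0$ in probability. Then \eqref{identify} gives $W=0$, a contradiction. Hence $e^{\lambda t}R(\theta/c_t)$ stays bounded for each $\theta>0$.

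By \eqref{identify}, it converges to the number $c(\theta)$ determined by $\E[e^{-\theta\zeta}\mid W]=e^{c(\theta)W}$. If $c(\theta)=0$ for one $\theta$, then it is $0$ for all $\theta$, and $\zeta=0$, which is excluded. So $c(\theta)>0$.

We now use \cite[Section VIII.8, Lemma 3]{Fel}: if $F$ is monotone, $x_n\to\infty$, $l_{n+1}/l_n\to1$, and $l_nF(x_ny)$ has a finite positive limit for every $y>0$, then $F$ varies regularly and the limit is a multiple of a power of $y$. Apply this to $F(y)=R(1/y)$ along $t=\log n$. We find that $R$ varies regularly and $c(\theta)=C\theta^\alpha$, where $1\le\alpha\le2$ by \eqref{Psi}. If $\alpha=1$, then $\zeta=-CW\le0$, which is excluded. Now Step 1 gives (b).

\smallskip
\emph{Step 5: the Gaussian case.} If $\Psi$ varies regularly with index $2$, then so does $G$, by \eqref{Psi} and dominated convergence. Conversely, put $F(y):=\Psi(y)/y^2$, a decreasing function. Suppose that $G(\eps)/\eps^2=\mu(\beta\phi^2F(\eps\phi))$ varies slowly. Choose $j\ge1$ with $c:=\mu(\beta\phi^2;\,1/j\le\phi\le j)>0$. Then
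$$
0\le c\Big(F\Big(\frac\eps{2j}\Big)-F\Big(\frac\eps j\Big)\Big)\le\mu\Big(\beta\phi^2\Big[F\Big(\frac{\eps\phi}{2j^2}\Big)-F(\eps\phi)\Big]\Big)=o(F(\eps)).
$$
Thus $F(\eps/2)\sim F(\eps)$ as $\eps\downarrow0$. Since $F$ is monotone, it varies slowly.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AM} R. Adamczak and P. Mi{\l}o\'s: CLT for Ornstein--Uhlenbeck branching particle system. \emph{Electron. J. Probab.} {\bf 20} (2015), no. 42.

\bibitem{AH} S. Asmussen and H. Hering: \emph{Branching Processes}. Birkh\"auser, Boston, 1983.

\bibitem{Ath} K. B. Athreya: Limit theorems for multitype continuous time Markov branching processes I, II. \emph{Z. Wahrsch. Verw. Gebiete} {\bf 12} (1969), 320--332; {\bf 13} (1969), 204--214.

\bibitem{BD} N. H. Bingham and R. A. Doney: Asymptotic properties of supercritical branching processes I: The Galton--Watson process. \emph{Adv. Appl. Probab.} {\bf 6} (1974), 711--731.

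\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels: \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{CZ} B. Cloez and N. Zalduendo: Central limit theorems for branching processes under mild assumptions on the mean semigroup. arXiv:2501.18430.

\bibitem{Dav} E. B. Davies: \emph{Linear Operators and their Spectra}. Cambridge University Press, 2007.

\bibitem{DH} C. B. C. Dean and E. Horton: Functional central limit theorems for non-local branching Markov processes. arXiv:2502.19382.

\bibitem{Fel} W. Feller: \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley, New York, 1971.

\bibitem{Hey} C. C. Heyde: Some central limit analogues for supercritical Galton--Watson processes. \emph{J. Appl. Probab.} {\bf 8} (1971), 52--59.

\bibitem{IKM} A. Iksanov, K. Kolesko and M. Meiners: Asymptotic fluctuations in supercritical Crump--Mode--Jagers processes. \emph{Ann. Probab.} {\bf 52} (2024).

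\bibitem{Jak} A. Jakubowski: Principle of conditioning in limit theorems for sums of random variables. \emph{Ann. Probab.} {\bf 14} (1986), 902--915.

\bibitem{Jan} S. Janson: Functional limit theorems for multitype branching processes and generalized P\'olya urns. \emph{Stochastic Process. Appl.} {\bf 110} (2004), 177--245.

\bibitem{KS} H. Kesten and B. P. Stigum: Additional limit theorems for indecomposable multidimensional Galton--Watson processes. \emph{Ann. Math. Statist.} {\bf 37} (1966), 1463--1481.

\bibitem{KKM} K. Kolesko, A. Ko{\l}odziejska and M. Meiners: Asymptotic fluctuations in supercritical multi-type Crump--Mode--Jagers processes. arXiv:2607.22414.

\bibitem{MM} R. Marks and P. Mi{\l}o\'s: CLT for supercritical branching processes with heavy-tailed branching law. arXiv:1803.05491.

\bibitem{RSSZ1} Y.-X. Ren, R. Song, Z. Sun and J. Zhao: Stable central limit theorems for super Ornstein--Uhlenbeck processes. \emph{Electron. J. Probab.} {\bf 24} (2019), no. 141.

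\bibitem{RSSZ2} Y.-X. Ren, R. Song, Z. Sun and J. Zhao: Stable central limit theorems for super Ornstein--Uhlenbeck processes, II. arXiv:2005.11731.

\bibitem{RSZ1} Y.-X. Ren, R. Song and R. Zhang: Central limit theorems for supercritical branching Markov processes. \emph{J. Funct. Anal.} {\bf 266} (2014), 1716--1756.

\bibitem{RSZ} Y.-X. Ren, R. Song and R. Zhang: Central limit theorems for supercritical branching nonsymmetric Markov processes. \emph{Ann. Probab.} {\bf 45} (2017), 564--623; arXiv:1404.0116.

\bibitem{Y} T. Yang: Fluctuations of the linear functionals for supercritical non-local branching superprocesses. arXiv:2503.17929.

\end{thebibliography}

\end{document}
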